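\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\empt}{\emptyset}
\newcommand{\subs}{\subset}

\title{Sequentially compact anti-Urysohn spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We work in ZFC and consider only Hausdorff spaces. A space is
\emph{anti-Urysohn} (AU) if it does not have two disjoint non-empty regular
closed sets. Juh\'asz, Soukup and Szentmikl\'ossy were led to this notion by
the question of whether ZFC provides a separable, sequentially compact space
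with more than $\mf c$ points. No Urysohn space can serve as such an example.
We answer their question by showing that
\begin{itemize}
\item there is a separable, locally countable, sequentially compact AU space
of cardinality $2^{\mf c}$ in which any countably many uncountable closed sets
have a common point.
\end{itemize}

\smallskip

We then use this space to show that, for every infinite cardinal $\kappa$,
\begin{itemize}
\item a sequentially compact space is a closed subspace of a sequentially
compact AU space of density $\kappa$ iff it has a coarser Hausdorff topology
of weight $\le 2^\kappa$;
\item there is a sequentially compact AU space of density $\kappa$ and
cardinality $2^{2^\kappa}$.
\end{itemize}

\smallskip

We also obtain a separable, sequentially compact space $X$ such that
$X^{2^{\mf c}}$ is not countably compact. This settles the Hausdorff case of a
question of Corral, Dow and Szeptycki.
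\end{abstract}

\maketitle

\section{Introduction}

Throughout, every space is Hausdorff and every result is proved in ZFC.

Following \cite{JSSz}, an infinite space is called \emph{anti-Urysohn} (AU) if
no two of its non-empty regular closed subsets are disjoint. It is
\emph{strongly anti-Urysohn} (SAU) if it has more than one non-isolated point
and no two of its infinite closed subsets are disjoint.

Posp\'\i\v sil's inequality $|X|\le 2^{2^{d(X)}}$ allows a separable space to
have $2^{\mf c}$ points, and $\beta\omega$ does have that many. Sequential
compactness can lower this bound. A result of Dow, Juh\'asz, Soukup and
Szentmikl\'ossy, announced in the introduction of \cite{JSSz}, says that in the
Cohen model separable, sequentially compact \emph{Urysohn} spaces have at most
$\mf c$ points. Whether the Hausdorff axiom suffices for this was left open
there, and the search for a ZFC counterexample is the reason given in
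\cite{JSSz} for studying AU spaces.

Large examples of SAU spaces have been found since then. Juh\'asz, Shelah,
Soukup and Szentmikl\'ossy \cite{JShSSz} constructed a separable, locally
countable one of size $2^{\mf c}$, and Dow and Juh\'asz \cite{DJ} derived a
crowded one from it. But SAU spaces contain no non-trivial convergent
sequences \cite[Theorem 3.1]{JSSz}, so these results leave the original
question untouched.

Corral, Dow and Szeptycki \cite{CDS} recently returned to separable,
sequentially compact spaces. They also obtained the bound $\mf c$ in the Cohen
model. In the other direction, they constructed such a space of size
$2^{\mf p}$, which is greater than $\mf c$ if $\mf p=\mf c$. Their main
question is the separable version of the Scarborough--Stone problem: is every
power of a separable, sequentially compact space countably compact? They gave a
counterexample in Miller's model.

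In section 2 we show that the bound $\mf c$ fails for Hausdorff spaces in every
model of set theory, and by the widest possible margin. Our example (theorem
\ref{tm:main}) has $2^{\mf c}$ points, and it is as close to being SAU as a
sequentially compact space can be: of any two disjoint infinite closed sets,
one is a finite union of convergent sequences.

In section 3 we prove that, for Hausdorff spaces, adding sequential compactness
to a bound on the density excludes nothing that it does not obviously exclude.
More precisely, if some sequentially compact spaces can be placed disjointly in
any space of density $\kappa$, then they can be placed as disjoint closed sets
in a sequentially compact AU space of density $\kappa$ (theorem
\ref{tm:embed}). It follows that Posp\'\i\v sil's bound is attained by a
sequentially compact space at every density, and that the question of
\cite{CDS} has a negative answer in ZFC for Hausdorff spaces. We do not settle
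that question for regular spaces.

Several of our tools come from earlier work. Topologies defined by filter
assignments, and the use of Kunen's weak P-points to make them Hausdorff, are
taken from \cite{JShSSz}. Forcing sequential compactness by making the members
of a maximal almost disjoint family converge is an old idea; for ZFC
constructions of sequentially compact Hausdorff spaces see Nyikos and Vaughan
\cite{NV} and Shelah and Tsaban \cite{ST}. Our treatment of sets of order type
$\omega^2$ was suggested by the almost disjoint refinement theorems of Balcar,
Do\v ck\'alkov\'a and Simon \cite{BDS}. The new ingredient is lemma
\ref{lm:comb}. It lets convergent sequences, which must occur inside every
infinite set, coexist with $2^{\mf c}$ filters that are separated from them and
from each other.

For undefined notions we refer to \cite{En} and \cite{Ku}. We write
$A\subs^* B$ if $A\setm B$ is finite, and then say that $B$ almost contains
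$A$. A countably infinite set \emph{converges} to $x$ if every neighbourhood of
$x$ almost contains it. Thus a space is sequentially compact iff every infinite
subset of it contains a convergent set.

\section{Existence of large separable, sequentially compact spaces}

The goal of this section is to construct the example described above. We begin
with a general way of defining topologies.

\begin{definition}\label{df:fa}
A \emph{filter assignment} on a set $X$ is a map $\varphi$ that attaches to
each $x\in X$ a filter $\varphi(x)$ on $X$ containing all cofinite sets and at
least one countable set. The improper filter $\mc P(X)$ is allowed. We put
\[
\tau_\varphi=\{G\subs X : G\in\varphi(x)\text{ for all }x\in G\}.
\]
We call $\varphi$ \emph{separated} if for every countable $I\subs X$ there are
sets $B_x\in\varphi(x)$, $x\in I$, with pairwise finite intersections.
\end{definition}

Clearly $\tau_\varphi$ is a topology, and $x$ is isolated in it iff
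$\varphi(x)$ is improper. We shall use repeatedly that countably many sets with
pairwise finite intersections can be made pairwise disjoint by removing
finitely many points from each.

The next lemma is essentially \cite[Lemma 2.4]{JShSSz}. There $X$ is an ordinal
and $\varphi(x)$ lives below $x$. We need the lemma without this restriction,
so we include the proof.

\begin{lemma}\label{lm:T2}
If $\varphi$ is a separated filter assignment on $X$, then $\tau_\varphi$ is
Hausdorff and locally countable.
\end{lemma}

\begin{proof}
Fix a countable $S_z\in\varphi(z)$ for each $z\in X$. Given distinct points $x$
and $y$, there is a countable set $C\ni x,y$ such that $S_z\subs C$ for all
$z\in C$. This set is open, which proves local countability.

As $\varphi$ is separated, there are pairwise disjoint sets
$B_z\in\varphi(z)$, $z\in C$, and we may assume that
$B_z\subs C\setm\{x,y\}$. Let $U_0=\{x\}$, $V_0=\{y\}$, and
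\[
U_{n+1}=\{x\}\cup\bigcup_{z\in U_n}B_z,\qquad
V_{n+1}=\{y\}\cup\bigcup_{z\in V_n}B_z .
\]
By induction, both sequences are increasing and $U_n\cap V_n=\empt$ for all
$n$. So $\bigcup_n U_n$ and $\bigcup_n V_n$ are disjoint open neighbourhoods of
$x$ and $y$.
\end{proof}

Each point of our space will have two jobs. It will be the limit of one member
of a maximal almost disjoint family, and it will be an accumulation point of
countably many prescribed sets. The following lemma keeps these jobs from
interfering with each other.

Recall that $v\in\omega^*$ is a \emph{weak P-point} if it is not in the closure
of any countable subset of $\omega^*\setm\{v\}$. Kunen \cite{K} proved that
there are $2^{\mf c}$ weak P-points. Since $N^*$ is a clopen copy of
$\omega^*$, every infinite $N\subs\omega$ belongs to $2^{\mf c}$ of them. A
countable set of weak P-points is discrete, so its members contain pairwise
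disjoint sets.

\begin{lemma}\label{lm:comb}
Assume that $\omega\le\lambda=\lambda^\omega\le 2^{\mf c}$, and let
$\langle M_j: j<\lambda\rangle$ be a sequence of subsets of $\lambda$ of order
type $\omega^2$, with repetitions allowed. Then there are a maximal almost
disjoint family $\mc A\subs[\lambda]^\omega$ of size $\lambda$ and proper
filters $F_j$ on $\lambda$, $j<\lambda$, such that
\begin{enumerate}[(i)]
\item $F_j$ contains $M_j$ and all cofinite sets;
\item if $\mc A_0\subs\mc A$ and $J\subs\lambda$ are countable, then there are
pairwise almost disjoint sets $B_j\in F_j$, $j\in J$, each of which is almost
disjoint from every member of $\mc A_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $cf(\lambda)>\omega$, so countable subsets of $\lambda$ are bounded.
For each $\delta<\lambda$ of cofinality $\omega$ fix a sequence
$0=\delta_0<\delta_1<\cdots$ cofinal in $\delta$, and put
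\[
I^\delta_n=[\delta_n,\delta_{n+1}),\qquad
I^\delta[N]=\bigcup_{n\in N}I^\delta_n\quad\text{for }N\subs\omega .
\]
Call $A\subs\delta$ \emph{$\delta$-thin} if it is infinite and
$|A\cap I^\delta_n|\le1$ for all $n$. Call $Z\subs\delta$
\emph{$\delta$-small} if each $Z\cap I^\delta_n$ is finite and
\[
\lim_{n\to\infty}\frac{|Z\cap I^\delta_n|}{n+1}=0 .
\]
The $\delta$-small sets form an ideal containing the finite subsets of
$\delta$. Moreover,
\begin{equation}\label{eq:P}
\begin{gathered}
\text{for any countably many $\delta$-thin sets there is}\\
\text{a $\delta$-small set that almost contains each of them.}
\end{gathered}
\end{equation}
Indeed, if $A_k$ is $\delta$-thin for $k<\omega$, then
$Z=\bigcup_k (A_k\setm\delta_{k^2})$ almost contains each $A_k$, while
$|Z\cap I^\delta_n|\le\sqrt n+1$.

\smallskip

\emph{The family $\mc A$.} Call a set \emph{thin} if it is $\delta$-thin for
some $\delta$. Such a set has order type $\omega$ and supremum $\delta$. Let
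$\mc A$ be maximal among the almost disjoint families of thin sets. Every
infinite subset of $\lambda$ contains a set of order type $\omega$, and hence a
thin set. So $\mc A$ is a maximal almost disjoint subfamily of
$[\lambda]^\omega$. Each $\delta<\lambda$ of cofinality $\omega$ is the
supremum of some member of $\mc A$, because a $\delta$-thin set has infinite
intersection with some member. Thus
$\lambda\le|\mc A|\le\lambda^\omega=\lambda$.

\smallskip

\emph{The filters $F_j$.} Fix $j<\lambda$ and write $\delta=\sup M_j$. The set
\[
N_j=\{n<\omega: M_j\cap I^\delta_n\text{ is infinite}\}
\]
is infinite. Indeed, for any $m$ the set $M_j\setm\delta_m$ has order type
$\omega^2$. Its first $\omega$ elements are therefore bounded in $\delta$, so
they are covered by finitely many intervals $I^\delta_n$ with $n\ge m$. Choose
$T_j\subs M_j\cap I^\delta[N_j]$ such that
\[
|T_j\cap I^\delta_n|=n+1\quad\text{for all }n\in N_j .
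\]
Then $T_j$ has order type $\omega$ and supremum $\delta$.

Since $\lambda\le2^{\mf c}$, we may pick, by recursion on $j<\lambda$, pairwise
distinct weak P-points $v_j$ with $N_j\in v_j$. Let $F_j$ be the filter on
$\lambda$ generated by the sets
\[
\big(T_j\cap I^\delta[N]\big)\setm Z,
\]
where $\delta=\sup M_j$, $N\in v_j$, and $Z$ is $\delta$-small. These sets form
a family closed under finite intersections. They are all infinite, because
$N\cap N_j$ is infinite and $|Z\cap I^\delta_n|<n+1$ for all large $n$. So
$F_j$ is proper and (i) holds.

\smallskip

To check (ii), choose pairwise disjoint sets $K_j\in v_j$ for $j\in J$. By
\eqref{eq:P}, for each $\delta$ there is a $\delta$-small set $Z_\delta$ that
almost contains every $\delta$-thin member of $\mc A_0$. For $j\in J$ put
\[
B_j=\big(T_j\cap I^\delta[K_j]\big)\setm Z_\delta\in F_j,
\qquad\text{where }\delta=\sup M_j .
\]
The sets $B_j$ and the members of $\mc A_0$ all have order type $\omega$, so
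any two of them with different suprema are almost disjoint. If $i\ne j$ and
$\sup B_i=\sup B_j$, then $B_i\cap B_j=\empt$ because $K_i\cap K_j=\empt$.
Finally, if $A\in\mc A_0$ and $\sup A=\sup B_j=\delta$, then
$A\subs^* Z_\delta$ while $B_j\cap Z_\delta=\empt$.
\end{proof}

We can now present our main example.

\begin{theorem}\label{tm:main}
If $\omega\le\lambda=\lambda^\omega\le2^{\mf c}$, in particular if
$\lambda=2^{\mf c}$, then there is a space $X$ of cardinality $\lambda$ such
that
\begin{enumerate}[(1)]
\item $X$ is separable, crowded, locally countable and sequentially compact;
\item any countably many uncountable subsets of $X$ have $\lambda$ common
accumulation points;
\item every countable closed subset of $X$ is nowhere dense, and it is the
union of a finite set and finitely many convergent sets.
\end{enumerate}
Consequently, any countably many non-empty regular closed subsets of $X$ have
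$\lambda$ common points. In particular, $X$ is AU.
\end{theorem}

\begin{proof}
The underlying set of $X$ is $\lambda$. Consider the $\omega$-sequences of
subsets of $\lambda$ of order type $\omega^2$ whose first term is the ordinal
$\omega^2$ itself. Since $\lambda^\omega=\lambda$, we may list them as
\[
\big\langle\langle M_{x,k}:k<\omega\rangle : x<\lambda\big\rangle
\]
so that each of them occurs $\lambda$ times. Apply lemma \ref{lm:comb} to the
sets $M_{x,k}$, with the index set $\lambda\times\omega$ in place of $\lambda$.
We obtain filters $F_{x,k}$ and a family $\mc A$, which we enumerate without
repetitions as $\{A_x:x<\lambda\}$. Define
\[
\varphi(x)=\{G\subs\lambda: A_x\subs^*G\text{ and }G\in F_{x,k}
\text{ for all }k<\omega\}.
\]
This filter contains the countable set $A_x\cup\bigcup_kM_{x,k}$, so $\varphi$
is a filter assignment.

Let us check that $\varphi$ is separated. Given a countable $I\subs\lambda$,
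lemma \ref{lm:comb}(ii) yields sets $B_{x,k}\in F_{x,k}$, for $x\in I$ and
$k<\omega$, which together with the sets $A_x$, $x\in I$, form a countable
almost disjoint family. Removing finitely many points from each member, we get
pairwise disjoint sets $\tilde A_x$ and $\tilde B_{x,k}$. Then the sets
\[
\tilde A_x\cup\bigcup_{k<\omega}\tilde B_{x,k}\in\varphi(x),\qquad x\in I,
\]
are pairwise disjoint. So $X=\langle\lambda,\tau_\varphi\rangle$ is Hausdorff
and locally countable by lemma \ref{lm:T2}.

Every open set containing $x$ belongs to $\varphi(x)$. Hence
\begin{enumerate}[(a)]
\item $A_x$ converges to $x$;
\item $x$ is an accumulation point of $M_{x,k}$ for every $k<\omega$.
\end{enumerate}

\smallskip\noindent
(1) Every infinite subset of $X$ has infinite intersection with some $A_x$, and
by (a) this intersection converges. So $X$ is sequentially compact. By (b),
every point is an accumulation point of the countable set $M_{x,0}=\omega^2$.
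So $X$ is separable and crowded.

\smallskip\noindent
(2) Let $H_k\subs X$ be uncountable for $k<\omega$, and pick $M_k\subs H_k$ of
order type $\omega^2$. There are $\lambda$ points $x$ such that
$M_{x,k+1}=M_k$ for all $k$. By (b), each of them is an accumulation point of
every $H_k$.

\smallskip\noindent
(3) Let $C\subs X$ be countable and closed, and put
\[
E=\{x\in X: A_x\cap C\text{ is infinite}\}.
\]
Then $E\subs C$ by (a), so $E$ is countable. Suppose that $E$ is infinite, and
enumerate it without repetitions as $\{x_n:n<\omega\}$. Pick
\[
a_n\in (C\cap A_{x_n})\setm\bigcup_{m<n}A_{x_m}.
\]
Then $\{a_n:n<\omega\}$ is infinite and almost disjoint from every member of
$\mc A$, which is impossible. So $E$ is finite. By the maximality of $\mc A$
again, $C\setm\bigcup_{x\in E}A_x$ is finite. This gives the required
decomposition of $C$. By (a), the interior of $C$ is contained in $E$. It is
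therefore empty, as $X$ is crowded.

\smallskip

Finally, non-empty regular closed sets are uncountable by (3), so the last
assertion follows from (2).
\end{proof}

A locally countable, countably compact space of size $\lambda>\mf c$ must
satisfy $\lambda=\lambda^\omega$ by \cite[Theorem 2.8]{JShSSz}. Together with
Posp\'\i\v sil's inequality, this shows that theorem \ref{tm:main} covers all
possible sizes from $\mf c$ on.

\begin{corollary}
For $\lambda\ge\mf c$, there is a separable, locally countable, sequentially
compact space of cardinality $\lambda$ iff
$\lambda=\lambda^\omega\le2^{\mf c}$.
\end{corollary}

Dow and Juh\'asz \cite{DJ} proved from PFA that a regular space of weight
$\le\mf c$ without uncountable free sequences has at most $\mf c$ points. They
also showed, by semiregularizing the space of \cite{JShSSz}, that this fails
for Hausdorff spaces. Applied to our space, their method gives a counterexample
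that is sequentially compact as well.

\begin{corollary}
There is a separable, sequentially compact space of weight $\le\mf c$ and
cardinality $2^{\mf c}$ that has no uncountable free sequence.
\end{corollary}

\begin{proof}
Let $X$ be the space constructed above for $\lambda=2^{\mf c}$. Any one-to-one
$\omega_1$-sequence in $X$ has a proper initial segment whose range contains a
set of order type $\omega^2$. So does the remaining final segment. By the proof
of (2), these two segments have a common accumulation point, so the sequence is
not free. The regular open subsets of $X$ generate a coarser Hausdorff topology
of weight $\le\mf c$. Separability, sequential compactness and the absence of
uncountable free sequences all pass to coarser topologies.
\end{proof}

\section{Existence of spaces with prescribed closed subspaces}

In this section we determine which sequentially compact spaces occur inside
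sequentially compact spaces of a given density. The answer involves the
following notion.

\begin{definition}
A \emph{separating family} for a space $Z$ is a family of pairs
$\langle U,V\rangle$ of disjoint open sets such that, for any distinct
$x,y\in Z$, some pair in the family satisfies $x\in U$ and $y\in V$.
\end{definition}

For infinite $\mu$, a space has a separating family of size $\le\mu$ iff it has
a coarser Hausdorff topology of weight $\le\mu$. This is the case, for
instance, if it has at most $\mu$ points.

The embedding will be obtained in three steps, which are lemmas \ref{lm:sum},
\ref{lm:dense} and \ref{lm:AU}. The first two use the following auxiliary
space.

\begin{lemma}\label{lm:W}
Let $D$ be an infinite set, and let $\mc J$ be a possibly improper ideal on $D$
that contains the finite sets and satisfies the following conditions.
\begin{enumerate}[(a)]
\item Every infinite subset of $D$ has an infinite subset in $\mc J$.
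\item For any countably many countable members of $\mc J$, there is a member of
$\mc J$ that almost contains each of them.
\end{enumerate}
Then there is a locally countable, sequentially compact space $W\supset D$ of
size $|D|^\omega$ such that the points of $D$ are isolated in $W$, and every
point of $W$ has an open neighbourhood $N$ with $N\cap D\in\mc J$.
\end{lemma}

\begin{proof}
Let $W=D\cup B$, where $B\cap D=\empt$ and $|B|=|D|^\omega$. Let $\mc A$ be
maximal among the almost disjoint families of sets $A\in[W]^\omega$ with
$A\cap D\in\mc J$. By (a), every infinite subset of $W$ has infinite
intersection with some member of $\mc A$. Since $|\mc A|\le|B|$, we may
enumerate $\mc A$ without repetitions as $\{A_b:b\in B_0\}$, where
$B_0\subs B$. Put
\[
\varphi(b)=\{G\subs W:A_b\subs^*G\}\quad\text{for }b\in B_0,
\]
and $\varphi(w)=\mc P(W)$ for $w\notin B_0$. This filter assignment is
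separated, so $\tau_\varphi$ is Hausdorff and locally countable. It is
sequentially compact because $A_b$ converges to $b$.

Given $w\in W$, take a countable open set $C\ni w$. By (b), some $J\in\mc J$
almost contains $A_b\cap D$ for all $b\in C\cap B_0$. Then
$N=C\cap(B\cup J\cup\{w\})$ is an open neighbourhood of $w$ with
$N\cap D\in\mc J$.
\end{proof}

The first step combines many spaces into one. The coding by traces on countable
sets in its proof is that of Engelking and Kar\l owicz \cite{EK}.

\begin{lemma}\label{lm:sum}
Let $\mu=\mu^\omega$ be infinite and $|I|\le2^\mu$. For $i\in I$, let $Z_i$ be a
non-empty sequentially compact space that has a separating family of size
$\le\mu$. Then there is a sequentially compact space $Z$ that has a separating
family of size $\le\mu$ and contains pairwise disjoint clopen copies of the
spaces $Z_i$.
\end{lemma}

\begin{proof}
Adding one-point spaces, we may assume that $|I|=2^\mu$. Lemma \ref{lm:W} with
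$D=I$ and $\mc J=\mc P(I)$ gives a locally countable, sequentially compact
space $W$ of size $2^\mu$ in which the points of $I$ are isolated.

We claim that $W$ has a separating family of size $\le\mu$. Identify the points
of $W$ with distinct subsets of $\mu$. For countable sets $s\subs\mu$ and
$a\subs\mc P(s)$, let $O(s,a)$ be the interior of $\{w\in W:w\cap s\in a\}$.
There are at most $\mu$ pairs $\langle O(s,a),O(s,b)\rangle$ with
$a\cap b=\empt$, and each consists of disjoint open sets. Given distinct
$x,y\in W$, choose disjoint countable open sets $U\ni x$ and $V\ni y$. Then
choose a countable $s\subs\mu$ on which the members of $U\cup V$ have distinct
traces. The sets $a=\{w\cap s:w\in U\}$ and $b=\{w\cap s:w\in V\}$ are
disjoint, $x\in O(s,a)$, and $y\in O(s,b)$. This proves the claim.

Let $Z_w$ be a singleton for $w\in W\setm I$, put
$Z=\bigcup_{w\in W}\{w\}\times Z_w$, and let $\pi:Z\to W$ be the projection.
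Give $Z$ the topology generated by the sets $\pi^{-1}[G]$, where $G$ is open in
$W$, and the sets $\{i\}\times U$, where $i\in I$ and $U$ is open in $Z_i$. For
$i\in I$ the fibre $\pi^{-1}\{i\}$ is a clopen copy of $Z_i$.

Let $\{\langle U_{i,\xi},V_{i,\xi}\rangle:\xi<\mu\}$ be a separating family for
$Z_i$. The pairs
\[
\Big\langle\,\bigcup_{i\in I}\{i\}\times U_{i,\xi}\,,\
\bigcup_{i\in I}\{i\}\times V_{i,\xi}\Big\rangle,\qquad\xi<\mu,
\]
separate points in the same fibre. The preimages of the pairs given by the
claim separate points in different fibres. So $Z$ is Hausdorff and has a
separating family of size $\le\mu$.

Finally, let $S\subs Z$ be infinite. If some fibre contains infinitely many
points of $S$, then $S$ has a convergent subset in that fibre. Otherwise there
is a countably infinite $T\subs S$ such that $\pi$ is one-to-one on $T$ and
$\pi[T]$ converges to some $w\in W$. As $w$ is not isolated, $w\notin I$, and
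hence $T$ converges to the only point of $\pi^{-1}\{w\}$.
\end{proof}

The second step lowers the density.

\begin{lemma}\label{lm:dense}
Let $\kappa$ be infinite, and let $Z$ be a sequentially compact space that has
a separating family of size $\le2^\kappa$. Then $Z$ is a closed subspace of a
sequentially compact space of density $\kappa$.
\end{lemma}

\begin{proof}
We first find a set $D$ of size $\kappa$, an ideal $\mc J$ on $D$ as in lemma
\ref{lm:W}, and sets $D_\xi\subs D$, $\xi<2^\kappa$, such that
\begin{equation}\label{eq:ind}
\bigcap_{\xi\in s}D_\xi\cap\bigcap_{\xi\in t}(D\setm D_\xi)\notin\mc J
\quad\text{for all disjoint finite }s,t\subs2^\kappa .
\end{equation}
By Hausdorff's theorem, $\kappa$ carries an independent family
$\{E_\xi:\xi<2^\kappa\}$ all of whose finite Boolean combinations have size
$\kappa$. If $\kappa>\omega$, we take $D=\kappa$, $\mc J=[\kappa]^{\le\omega}$
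and $D_\xi=E_\xi$.

If $\kappa=\omega$, let $D$ be the union of pairwise disjoint finite sets $R_n$
with $|R_n|=n+1$, and put
\[
\mc J=\Big\{J\subs D:\lim_{n\to\infty}\frac{|J\cap R_n|}{n+1}=0\Big\},\qquad
D_\xi=\bigcup_{n\in E_\xi}R_n .
\]
Then \eqref{eq:ind} and condition \ref{lm:W}(a) are clear. For
\ref{lm:W}(b), let $J_k\in\mc J$ for $k<\omega$. Choose $n_0<n_1<\cdots$ such
that $|(J_0\cup\dots\cup J_k)\cap R_n|\le (n+1)/(k+1)$ whenever $n\ge n_k$.
The union of the sets $J_k\setm\bigcup_{n<n_k}R_n$ then belongs to $\mc J$ and
almost contains each $J_k$.

Now let $W\supset D$ be given by lemma \ref{lm:W}, with $W\cap Z=\empt$. Let
$\{\langle U_\xi,V_\xi\rangle:\xi<2^\kappa\}$ be a separating family for $Z$.
For $z\in Z$, let $F_z$ be the filter on $D$ generated by
\[
\{D\setm J:J\in\mc J\}\cup\{D_\xi:z\in U_\xi\}\cup\{D\setm D_\xi:z\in V_\xi\}.
\]
It is proper by \eqref{eq:ind}, since $U_\xi\cap V_\xi=\empt$. Declare
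$G\subs W\cup Z$ to be open iff
\begin{itemize}
\item $G\cap W$ is open in $W$ and $G\cap Z$ is open in $Z$, and
\item $G\cap D\in F_z$ for all $z\in G\cap Z$.
\end{itemize}
Then $W$ is an open subspace with its original topology. The closed set $Z$
also keeps its topology, because $U\cup D$ is open whenever $U$ is open in $Z$.
Being the union of two sequentially compact subspaces, $W\cup Z$ is
sequentially compact.

We check that $W\cup Z$ is Hausdorff. Two points of $W$ are separated in $W$.
Two points of $Z$ are separated by the disjoint open sets $U_\xi\cup D_\xi$ and
$V_\xi\cup(D\setm D_\xi)$, for a suitable $\xi$. If $w\in W$, then $w$ has an
open neighbourhood $N\subs W$ with $N\cap D\in\mc J$, and $Z\cup(D\setm N)$ is
an open set that contains $Z$ and is disjoint from $N$.

Since every $F_z$ is proper, $Z\subs\overline D$. As $D$ consists of $\kappa$
isolated points, $\overline D$ is the required space.
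\end{proof}

The last step makes the space AU. This is where we use the fact that the space
of theorem \ref{tm:main} has a stronger property than being AU.

\begin{lemma}\label{lm:AU}
Every infinite sequentially compact space $Y$ is a closed subspace of a
sequentially compact space $Y^*$ such that $d(Y^*)=d(Y)$ and any countably many
non-empty regular closed subsets of $Y^*$ have a common point.
\end{lemma}

\begin{proof}
Let $X$ be a space as in theorem \ref{tm:main}, and fix a non-empty countable
open set $U\subs X$. Let $Y^*$ be the quotient of $Y\times X$ obtained by
collapsing $Y\times\{x\}$ to a point for every $x\in X\setm U$. Denote the
quotient map by $q$. The projection to $X$ induces a continuous map
$\pi:Y^*\to X$.

The set $Y\times U$ is open and saturated, and $q$ is one-to-one on it. So $q$
maps it homeomorphically onto the open set $\pi^{-1}[U]$. Two distinct points
of $Y^*$ either have different images under $\pi$ or both lie in
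$\pi^{-1}[U]$. Hence $Y^*$ is Hausdorff. For $u\in U$, the fibre
$\pi^{-1}\{u\}$ is a closed copy of $Y$.

As a continuous image of $Y\times X$, the space $Y^*$ is sequentially compact
and has density $\le d(Y)$. Its open subspace $\pi^{-1}[U]$ maps continuously
onto $Y$, so in fact $d(Y^*)=d(Y)$.

Let $G_n\subs Y^*$ be non-empty and open for $n<\omega$. Choose $y_n\in Y$ and
non-empty open sets $O_n\subs X$ with $q[\{y_n\}\times O_n]\subs G_n$. The
closed sets $\overline{O_n}$ and $X\setm U$ are uncountable, so they have a
common point $x$ by theorem \ref{tm:main}. Then $q(y_n,x)\in\overline{G_n}$ for
every $n$. Since $x\notin U$, the point $q(y_n,x)$ does not depend on $n$.
\end{proof}

Putting the three steps together, we get the promised characterization.

\begin{theorem}\label{tm:embed}
Let $\kappa$ be an infinite cardinal, and let $\{Z_i:i\in I\}$ be a family of
non-empty sequentially compact spaces. The following are equivalent.
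\begin{enumerate}[(1)]
\item Some space of density $\le\kappa$ contains pairwise disjoint copies of
the spaces $Z_i$.
\item $|I|\le2^{2^\kappa}$, and each $Z_i$ has a coarser Hausdorff topology of
weight $\le2^\kappa$.
\item Some sequentially compact AU space of density $\kappa$ contains pairwise
disjoint closed copies of the spaces $Z_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
A space of density $\le\kappa$ has at most $2^{2^\kappa}$ points and at most
$2^\kappa$ regular open sets, and the pairs of disjoint regular open sets form
a separating family for it. So (1) implies (2). To derive (3) from (2), apply
lemma \ref{lm:sum} with $\mu=2^\kappa$, then lemma \ref{lm:dense}, and then
lemma \ref{lm:AU}. Trivially, (3) implies (1).
\end{proof}

Taking $2^{2^\kappa}$ one-point spaces, we see that sequential compactness does
not improve Posp\'\i\v sil's inequality at any cardinal.

\begin{corollary}
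For every infinite $\kappa$ there is a sequentially compact AU space of density
$\kappa$ and cardinality $2^{2^\kappa}$.
\end{corollary}

Up to homeomorphism there are only $2^{\mf c}$ compact spaces of weight
$\le\mf c$, since they are closed subspaces of $[0,1]^{\mf c}$. The same bound
holds for sequential spaces of size $\le\mf c$, since they are determined by
their convergent sequences. So the case $\kappa=\omega$ also yields a universal
space.

\begin{corollary}
There is a separable, sequentially compact AU space that contains a closed copy
of every sequentially compact space that is either compact of weight
$\le\mf c$ or sequential of size $\le\mf c$.
\end{corollary}

We finish with the question of Corral, Dow and Szeptycki. For $p\in\omega^*$, a
point $x$ is a \emph{$p$-limit} of the sequence $\langle x_n:n<\omega\rangle$
if $\{n:x_n\in U\}\in p$ for each neighbourhood $U$ of $x$. A space is
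\emph{$p$-compact} if every sequence in it has a $p$-limit. This property is
productive and implies countable compactness.

We shall use the ZFC theorem of Nyikos and Vaughan \cite{NV} that there is a
family of sequentially compact Hausdorff spaces whose product is not countably
compact. Theorem \ref{tm:embed} allows us to replace this family by a single
separable space.

\begin{corollary}\label{co:SS}
There is a separable, sequentially compact AU space $X$ that is not $p$-compact
for any $p\in\omega^*$. Consequently, $X^{2^{\mf c}}$ is not countably compact.
\end{corollary}

\begin{proof}
For each $p\in\omega^*$, some member of the Nyikos--Vaughan family contains a
sequence $e_p$ without a $p$-limit. Let $Z_p$ be the smallest sequentially
closed subspace of that member containing the range of $e_p$. Then $Z_p$ is
sequentially compact and $|Z_p|\le\mf c$. So $Z_p$ has a coarser Hausdorff
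topology of weight $\le\mf c$.

Since $|\omega^*|=2^{\mf c}$, theorem \ref{tm:embed} gives a separable,
sequentially compact AU space $X$ that contains every $Z_p$ as a closed
subspace. A $p$-limit of $e_p$ in $X$ would lie in $Z_p$, so there is none.

Now consider the sequence in $X^{\omega^*}$ whose $p$-th coordinate sequence is
$e_p$. It has no $p$-limit for any $p\in\omega^*$, and so it has no cluster
point.
\end{proof}

\section{Problems}

We close with three questions that our methods do not answer.

The Cohen model rules out a separable Urysohn version of theorem
\ref{tm:main}, but it need not rule out an example of larger density.

\begin{problem}
Does ZFC prove that there is a sequentially compact Urysohn space $X$ with
$|X|>2^{d(X)}$?
\end{problem}

Without local countability, we see no reason why the condition
$\lambda=\lambda^\omega$ should be necessary.

\begin{problem}
Is every cardinal $\lambda$ with $\mf c\le\lambda\le2^{\mf c}$ the cardinality
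of a separable, sequentially compact space?
\end{problem}

Osipov \cite{O} has recently shown that every regular space embeds densely into
a countably compact Hausdorff space. This is false for sequential compactness,
as $\beta\omega$ shows.

\begin{problem}
Which regular spaces embed into sequentially compact Hausdorff spaces?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BDS} B. Balcar, J. Do\v ck\'alkov\'a and P. Simon,
\emph{Almost disjoint families of countable sets}, in: Finite and Infinite Sets
(Eger, 1981), Colloq. Math. Soc. J\'anos Bolyai 37, North-Holland, 1984,
59--88.

\bibitem{CDS} C. Corral, A. Dow and P. Szeptycki,
\emph{Sequentially compact separable spaces}, arXiv:2507.14973.

\bibitem{DJ} A. Dow and I. Juh\'asz,
\emph{Spaces of countable free set number and PFA}, arXiv:2202.00356.

\bibitem{En} R. Engelking, \emph{General Topology}, Heldermann, Berlin, 1989.

\bibitem{EK} R. Engelking and M. Kar\l owicz,
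\emph{Some theorems of set theory and their topological consequences},
Fund. Math. 57 (1965), 275--285.

\bibitem{JShSSz} I. Juh\'asz, S. Shelah, L. Soukup and Z. Szentmikl\'ossy,
\emph{Large strongly anti-Urysohn spaces exist}, arXiv:2106.00618.

\bibitem{JSSz} I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy,
\emph{Anti-Urysohn spaces}, arXiv:1509.01420.

\bibitem{K} K. Kunen, \emph{Weak P-points in $\mathbb N^*$}, in: Topology,
Vol. II (Budapest, 1978), Colloq. Math. Soc. J\'anos Bolyai 23, North-Holland,
1980, 741--749.

\bibitem{Ku} K. Kunen, \emph{Set Theory. An Introduction to Independence
Proofs}, North-Holland, Amsterdam, 1980.

\bibitem{NV} P. J. Nyikos and J. E. Vaughan,
\emph{The Scarborough--Stone problem for Hausdorff spaces},
Topology Appl. 44 (1992), 309--316.

\bibitem{O} A. V. Osipov,
\emph{Countably compact Hausdorff extensions of regular spaces},
arXiv:2612.00599.

\bibitem{ST} S. Shelah and B. Tsaban,
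\emph{On a problem of Juh\'asz and van Mill}, arXiv:0710.2768.

\end{thebibliography}

\end{document}
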